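\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\dv}{div}

\title{A sharp Harnack inequality for the prescribed $Q$-curvature equation and blow-up without volume bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on an open subset $\Omega$ of any Riemannian manifold of dimension $2n\ge4$, the solutions to the prescribed $Q$-curvature equation $P_gu+Q_g=Ve^{2nu}$, with $V$ positive and log-H\"older continuous, satisfy
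$$\sup_Ku+\inf_\Omega u\le \log\big(1+\sup_Ku^+\big)+C\quad\text{for every compact }K\subset\Omega.$$
No volume bound, boundary condition or sign condition is assumed. The logarithm, which is absent in dimension $2$, is optimal even for constant $V$, and it disappears for metrics of non-negative scalar curvature. The regularity required of $V$ is also optimal. For measurable $V$ we extend the inequality of Shafrir and Chen-Lin to all even dimensions. Finally we prove a quantization theorem for sequences of solutions whose volume may diverge.
\end{abstract}

\section{Introduction to the problem}

Let $\Omega\subset\R^{2n}$ be a domain. The metric $e^{2u_k}|dx|^2$ has $Q$-curvature $V_k$ when
\begin{equation}\label{eq-1}
(-\D)^nu_k=V_ke^{2nu_k}\quad\text{in }\Omega .
\end{equation}
For $n\ge2$ the blow-up theory of \eqref{eq-1} has been developed under the hypothesis
\begin{equation}\label{eq-2}
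\sup_k\int_\Omega e^{2nu_k}dx<\infty,
\end{equation}
starting from the following result. Here $\Lambda_1:=(2n-1)!|S^{2n}|$.

\begin{thmx}[Adimurthi-Robert-Struwe \cite{ARS}, Martinazzi \cite{Mar1}]\label{ARSM}
Let $n\ge2$ and let $(u_k)$ satisfy \eqref{eq-1}-\eqref{eq-2}, with $V_k$ converging locally uniformly to a positive continuous function. Then a subsequence either converges in $C^{2n-1}_{\loc}(\Omega)$, or satisfies $u_k/\beta_k\to\vp$ locally uniformly outside $S_1\cup\{\vp=0\}$, where $\beta_k\to\infty$, $\vp\le0$, $\vp\not\equiv0$, $\D^n\vp=0$, and $S_1$ is the finite set of points at which a curvature of at least $\Lambda_1/2$ concentrates.
\end{thmx}

Robert \cite{Rob} and Martinazzi \cite{Mar2} showed that the curvature concentrates in multiples of $\Lambda_1$ if one adds to \eqref{eq-2} integral bounds which control the polyharmonic part of $u_k$. Hyder \cite{Hyd} obtained quantization away from $\{\vp=0\}$ without these additional bounds. Blow-up on $\{\vp=0\}$ does occur \cite{HIM}, and Hyder and Martinazzi \cite{HM} found radial solutions in dimension $2n\ge 6$ which blow up both at a point and on a sphere. Their solutions can have arbitrarily large volume, so \eqref{eq-2} is a true restriction.

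In dimension $2$ there is an estimate which holds for \emph{all} solutions. It answers a question of Brezis and Merle \cite{BM}, and it underlies the quantization theorem of Li and Shafrir \cite{LS}.

\begin{thmx}[Shafrir \cite{Sha}, Brezis-Li-Shafrir \cite{BLS}, Chen-Lin \cite{CL}]\label{thm2D}
Let $-\D u=Ve^{2u}$ in $\Omega\subset\R^2$ with $0<a\le V\le b$, and let $K\subset\Omega$ be compact. Then $\sqrt{a/b}\,\sup_Ku+\inf_\Omega u\le C$. If moreover $|V(x)-V(y)|\le B/\big|\log|x-y|\big|$ for $|x-y|\le\frac12$, then
\begin{equation}\label{supinf}
\sup_Ku+\inf_\Omega u\le C.
\end{equation}
The constants depend only on $a,b,K,\Omega$ and, in \eqref{supinf}, on $B$.
\end{thmx}

See \cite{Li} for a pointwise refinement and \cite{EL} for the $n$-Laplacian. For \eqref{eq-1} with $n\ge2$, the maximum principle and the planar isoperimetric arguments behind Theorem \ref{thm2D} do not apply. In dimension $4$, sharp pointwise estimates are known for bubbling sequences with bounded volume and controlled polyharmonic part, see e.g.\ \cite{LW,WZ}. To our knowledge no counterpart of Theorem \ref{thm2D} for arbitrary solutions was known. We prove one here, in optimal form.

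\subsection{The Harnack inequality}

Let $\Omega$ be an open subset of a smooth Riemannian manifold of dimension $2n\ge4$, with metric $g$ and distance $d$. We consider
\begin{equation}\label{eq-g}
P_gu+Q_g=Ve^{2nu}\quad\text{in }\Omega,\qquad 0<a\le V\le b,
\end{equation}
where $P_g$ is the critical GJMS operator \cite{GJMS} and $Q_g$ is the $Q$-curvature of $g$. We only use that $Q_g$ is smooth and that $P_g$ is a differential operator with smooth coefficients, principal part $(-\D_g)^n$, and $P_g1=0$. Solutions are locally bounded distributional solutions, hence of class $C^{2n-1}$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We allow $\omega\equiv0$.

\begin{thm}\label{thm-1}
Let $K\subset\Omega$ be compact and let $\omega$ be a modulus. Let $u$ solve \eqref{eq-g} with
\begin{equation}\label{mod}
|V(x)-V(y)|\le\omega(d(x,y))\quad\text{for }x,y\in\Omega,
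\end{equation}
and assume that $M:=\sup_Ku\ge1$. Then
\begin{equation}\label{H1}
\sup_Ku+\inf_\Omega u\le\log M+CM\omega(e^{-M})+C,
\end{equation}
where $C=C(g,\Omega,K,a,b,\omega)$. If in addition $\D_gu\le A$ in $\Omega$, then
\begin{equation}\label{H2}
\sup_Ku+\inf_\Omega u\le CM\omega(e^{-M})+C,
\end{equation}
where $C$ also depends on $A$.
\end{thm}

For $M<1$ the left-hand side is at most $2$. The term $M\omega(e^{-M})$ is bounded precisely when $\omega(t)=O(1/|\log t|)$ as $t\to0$, for instance for H\"older continuous $V$. If $e^{2u}g$ has non-negative scalar curvature, then $\D_gu\le R_g/(4n-2)$. Applying \eqref{H2} in a relatively compact neighbourhood of $K$, we see that \eqref{supinf} holds unchanged for such metrics when $V$ is log-H\"older continuous. On a closed manifold one can take $K=\Omega$, with no assumption on the kernel of $P_g$.

\begin{thm}\label{thm-2}
Let $K\subset\Omega$ be compact and $0<a<b$. Every solution to \eqref{eq-g} with $V$ measurable satisfies
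\begin{equation}\label{H3}
\sqrt{\frac ab}\,\sup_Ku+\inf_\Omega u\le C(g,\Omega,K,a,b).
\end{equation}
\end{thm}

In particular a family of solutions which is locally bounded from below is precompact in $C^{2n-1}_{\loc}(\Omega)$. The best coefficient in \eqref{H3} is characterized in Remark \ref{rem-opt}, but we do not compute it.

\subsection{Optimality}

Both error terms in \eqref{H1} are needed, and the coefficient of $\log M$ cannot be lowered.

\begin{thm}\label{thm-3}
Let $n\ge2$ and let $\omega$ be a modulus. There are $c,C>0$ such that for every large $T$ there is a radial solution to $(-\D)^nu=Ve^{2nu}$ in $B_1\subset\R^{2n}$, where $V$ satisfies \eqref{mod} and $0\le V-(2n-1)!\le\omega(e^{-T})$, with $u(0)=T$, $u\le T+C$, $\int_{B_1}e^{2nu}dx\le C$ and
\begin{equation}\label{lower}
u(0)+\inf_{B_1}u\ge\log T+cT\omega(e^{-T})-C.
\end{equation}
\end{thm}

Taking $\omega\equiv0$ we see that \eqref{supinf} is false in every dimension $2n\ge4$, even for constant $Q$-curvature and bounded volume. The example is modelled on the solutions of \cite{HM}. There a bubble of height $T$ sits at a non-degenerate local minimum of $\vp$, and the solution has a local minimum at distance of order $T^{-1/2}$ from the bubble \cite[Lemma 5.2]{HM}. This scale produces the logarithm.

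\subsection{Blow-up without volume bounds}

We return to \eqref{eq-1} and drop \eqref{eq-2}. The limit $\vp$ then satisfies a weak form of the equation $(\D^n\vp)\nabla\vp=0$. Where $\vp<0$ the curvature is quantized with an exponentially small error, without any a priori uniform bound on the number of bubbles.

\begin{thm}\label{thm-4}
Let $n\ge2$ and let $(u_k)$ solve \eqref{eq-1} with $0<a\le V_k\le b$ and $|\nabla V_k|\le B$. Let $\beta_k\to\infty$ be such that $u_k/\beta_k$ is bounded in $L^1_{\loc}(\Omega)$. Then along a subsequence $u_k/\beta_k\to\vp$ in $L^1_{\loc}(\Omega)$, and the following holds.

\smallskip
\noindent i) $\vp$ is locally H\"older continuous, $\vp\le0$, and $(-\D)^n\vp$ is a non-negative measure. If $\psi_\tau$ are standard radial mollifiers, then $\nabla(\psi_\tau*\vp)\,\D^n\vp\to0$ in the sense of distributions as $\tau\to0$.

\smallskip
\noindent ii) For every compact $K\subset\{\vp<0\}$ there are $q,c,C>0$ and, for $k$ large, sets $X_k\subset K$ with at most $C\beta_k$ points, such that
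\begin{equation}\label{quant}
\Big|\int_\Omega\zeta V_ke^{2nu_k}dx-\Lambda_1\sum_{p\in X_k}\zeta(p)\Big|\le Ce^{-c\beta_k}\|\zeta\|_{C^1}
\end{equation}
for every $\zeta\in C^1(\R^{2n})$ supported in $K$. With $d_k:=\beta_k^{-q}$, the balls $B_{d_k}(p)$, $p\in X_k$, are pairwise disjoint and
\begin{equation}\label{height}
\sup_{B_{d_k}(p)}u_k=-\beta_k\vp(p)+o(\beta_k)\quad\text{uniformly for }p\in X_k.
\end{equation}
\end{thm}

On a subdomain $\Omega'\Subset\Omega$ one can take $\beta_k=\|u_k\|_{L^1(\Omega')}$, although we do not exclude $\vp\equiv0$. If these norms stay bounded, then \eqref{eq-2} holds locally in $\Omega'$. Formula \eqref{height} is the non-radial counterpart of the relation $\beta_k=u_k(0)(1+o(1))$ in \cite[Theorem 1.3]{HM}.

The proofs of Theorems \ref{thm-1} and \ref{thm-2} start from the observation that if $\inf_\Omega u\ge-M$, then the volume and the polyharmonic part of $u$ are locally $O(M)$, while bubbles live at scale $e^{-M}$. A spherical mean at radius of order $M^{-1/2}$ cancels the polyharmonic part up to a constant. By superharmonicity of the logarithmic kernel, all other bubbles contribute to this mean with a favourable sign, however many they are. It remains to bound from below, with enough precision, the mass of a single bubble.

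\paragraph{Notation}
We write $N:=2n\ge 4$ and $\gamma:=\Lambda_1/2$, so that $(-\D)^n\log\frac1{|x|}=\gamma\delta_0$ in $\R^N$. The constants $c,C>0$ may change from line to line and never depend on $k$. We pass to subsequences without relabelling. We shall use Schoen's selection device: if $v$ is continuous on $\bar B_r(p)$, $\ell(x):=r-d(p,x)$ and $\xi$ maximizes $\ell e^v$, then
\begin{equation}\label{sel}
v\le v(\xi)+\log2\quad\text{on }B_{\ell(\xi)/2}(\xi).
\end{equation}

\section{Proof of Theorems \ref{thm-1} and \ref{thm-2}}

\subsection{A local representation formula}

By a finite covering we may assume $K\subset\bar D_1$, where $D_j:=B_{j\rho}(p)$ are geodesic balls and $\rho$ is so small that $D_{30}\Subset\Omega$ and the injectivity radius exceeds $20\rho$ on $\bar D_5$. Fix $\chi\in C_c^\infty(D_4)$ with $0\le\chi\le1$ and $\chi=1$ near $\bar D_3$. For a solution $u$ to \eqref{eq-g} set
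$$\nu:=\gamma^{-1}\chi Ve^{Nu}dv_g,\qquad L:=1+\min_{t\in\R}\int_{D_4}|u-t|\,dv_g .$$

\begin{lem}\label{lem-rep}
We have $\nu(\Omega)\le CL$ and $L\le C(1+\int_{D_5}u^-dv_g)$. Moreover
\begin{equation}\label{rep}
u(x)=\int G(x,y)\,d\nu(y)+h(x),\qquad|\nabla h|+|\nabla^2h|\le CL\quad\text{in }D_3,
\end{equation}
where $G=-\log d+H$ does not depend on $u$, is smooth off the diagonal, and
\begin{equation}\label{kernel}
|H|+d^{1/2}|\nabla_xH|+d\,|\nabla_x^2H|\le C\quad\text{on }D_4\times D_4.
\end{equation}
\end{lem}

\begin{proof}
Let $t$ realize the minimum in the definition of $L$. Testing \eqref{eq-g} with $\chi$ and using $P_gu=P_g(u-t)$ gives $\nu(\Omega)\le CL$. Next take $\zeta\in C^\infty_c(D_5)$ with $0\le\zeta\le1$ and $\zeta=1$ on $D_4$. Since $|P_g^*\zeta^{2N}|\le C\zeta^N$ and $u^+\le e^{Nu/2}$,
$$a\int\zeta^{2N}e^{Nu}\le C+C\int\zeta^N|u|\le\frac a2\int\zeta^{2N}e^{Nu}+C\Big(1+\int_{D_5}u^-\Big).$$
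This bounds $\int_{D_4}u^+\le\int_{D_4}e^{Nu}$, and hence $L$, as claimed.

We now use standard facts on pseudodifferential operators \cite[Chapter 7, \S\S2--4]{Tay}. Let $E$ be a properly supported parametrix of $P_g$ on $D_5$, and call its kernel $\gamma^{-1}G$. Both $E$ and the operator with kernel $-\gamma^{-1}\log d$ have order $-N$ and principal symbol $|\xi|_g^{-N}$. Thus $H$ is the kernel of an operator of order $-N-1$, which gives \eqref{kernel}. With a smoothing operator $\mathcal S$ we have
$$\chi(u-t)=E(\chi Ve^{Nu})-E(\chi Q_g)+E\big([P_g,\chi](u-t)\big)+\mathcal S(\chi(u-t)).$$
The coefficients of $[P_g,\chi]$ vanish near $\bar D_3$. So on $D_3$ the last two terms are integrals of $u-t$ over $D_4$ against smooth kernels, and \eqref{rep} follows.
\end{proof}

\begin{lem}\label{lem-mean}
There is $c_0>0$ such that for every $x_0\in D_2$
$$\inf_{D_3}u\le u(x_0)-\int\log^+\frac{c_0L^{-1/2}}{d(x_0,y)}\,d\nu(y)+C.$$
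\end{lem}

\begin{proof}
In normal coordinates at $x_0$ the Euclidean Laplacian is $\D=\D_g+O(|x|^2)\partial^2+O(|x|)\partial$. Since $\D_g\log d=(N-2)d^{-2}+O(1)$, there is $r_0\in(0,\rho)$ such that
$$\D_xG(x,y)\le-\frac{N-2-C|x|^2}{d(x,y)^2}+\frac C{d(x,y)}\le C\quad\text{for }|x|\le r_0.$$
This also holds in distributions, because $G(\cdot,y)\in W^{2,1}$. Hence for $r\le r_0$ the mean $\bar G(r,y)$ of $G(\cdot,y)$ over $\{|x|=r\}$ satisfies $\bar G(r,y)-G(0,y)\le Cr^2$ for every $y\ne0$. For $|y|\le r/2$, \eqref{kernel} also gives $\bar G(r,y)-G(0,y)\le\log(C_0|y|/r)$ with some $C_0\ge2$. Therefore, for every $y\neq0$,
$$\bar G(r,y)-G(0,y)\le Cr^2-\log^+\frac r{C_0|y|}.$$
The mean of $h-h(0)$ over the same sphere is at most $CLr^2$. We integrate with respect to $\nu$ and choose $r=r_0L^{-1/2}$.
\end{proof}

\subsection{Rescaling}\label{sec-resc}

Both theorems will be proved by contradiction. We consider solutions $u_k$ to \eqref{eq-g}, with curvatures $V_k$ and corresponding $\nu_k$, $L_k$, such that
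\begin{equation}\label{standing}
M_k:=\sup_Ku_k\to\infty,\qquad\inf_\Omega u_k\ge-M_k.
\end{equation}
Let $x_k\in D_2$ maximize $(2\rho-d(p,\cdot))e^{u_k}$, and set $T_k:=u_k(x_k)$, $\ve_k:=e^{-T_k}$. The maximum is at least $\rho e^{M_k}$. This and Lemma \ref{lem-rep} give
\begin{equation}\label{TL}
T_k\ge M_k-\log2,\qquad L_k\le CM_k\le CT_k.
\end{equation}
In normal coordinates at $x_k$ put $w_k(z):=u_k(\ve_kz)-T_k$, and let $\mu_k$ be the image of $\nu_k$ under $x\mapsto x/\ve_k$. Then $w_k(0)=0$, and by \eqref{sel} $w_k\le\log2$ on any fixed ball for $k$ large. On $\{|z|\le\ve_k^{-1/2}\}$ we have
$$d\mu_k=W_ke^{Nw_k}dz,\qquad W_k(z):=\gamma^{-1}\big(V_k\sqrt{\det g}\,\big)(\ve_kz).$$
In these coordinates
$$\nabla_xG(x,y)=-\frac{x-y}{|x-y|^2}+O\Big(\frac{|x|^2}{|x-y|}+|x-y|^{-1/2}\Big).$$
Using $|x-y|^{-1/2}\le\ve_k^{1/4}|x-y|^{-1}+\ve_k^{-1/4}$ in \eqref{rep}, we obtain for $|z|\le\ve_k^{-1/2}$
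\begin{equation}\label{grad}
\Big|\nabla w_k(z)+\int\frac{z-y}{|z-y|^2}d\mu_k(y)\Big|\le C\ve_k^{1/4}I_k(z)+CT_k\ve_k^{3/4},\qquad I_k(z):=\int\frac{d\mu_k(y)}{|z-y|}.
\end{equation}
The total mass of $\mu_k$ need not be bounded. We work instead with the continuous non-decreasing function
$$F_k(r):=\int\min\Big\{1,\frac r{|y|}\Big\}\,d\mu_k(y)\ \ge\ \mu_k(B_r).$$

\begin{lem}\label{lem-F}
Let $Z_k:=c_0\ve_k^{-1}L_k^{-1/2}$. For $k$ large and $1\le R\le\ve_k^{-1/2}$,
$$\inf_{D_3}u_k\le T_k-\int_0^R\mu_k(B_r)\frac{dr}r-F_k(R)\log\frac{Z_k}R+C.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem-mean}, $\inf_{D_3}u_k\le T_k-\int\log^+(Z_k/|y|)d\mu_k+C$. We have $R/Z_k\le C(\ve_kT_k)^{1/2}\to0$, and $r\log(Z_k/r)$ is increasing for $r\le Z_k/e$. Hence for $|y|\le Z_k/e$
$$\log\frac{Z_k}{|y|}\ge\log^+\frac R{|y|}+\min\Big\{1,\frac R{|y|}\Big\}\log\frac{Z_k}R.$$
The integral of the right-hand side over $\{|y|>Z_k/e\}$ is at most $CL_k\frac R{Z_k}\log\frac{Z_k}R=o(1)$. Since $\int\log^+(R/|y|)d\mu_k=\int_0^R\mu_k(B_r)\frac{dr}r$, the lemma follows.
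\end{proof}

\begin{defn}
A continuous function $w$ on $\R^N$, bounded from above, is an \emph{$(a,b)$-normal solution} if
$$w(z)=w(0)+\int_{\R^N}\log\frac{|y|}{|z-y|}f(y)\,dy,\qquad f\in L^1(\R^N),\quad ae^{Nw}\le\gamma f\le be^{Nw}.$$
Its \emph{mass} is $\alpha:=\int_{\R^N}f\,dy$.
\end{defn}

\begin{lem}\label{lem-lim}
Suppose that $\limsup_kF_k(R)\le m<\infty$ for every $R>0$. Then a subsequence of $(w_k)$ converges locally uniformly to an $(a,b)$-normal solution of mass at most $m$, and $W_ke^{Nw_k}\to f$ weakly$^*$ in $L^\infty_{\loc}(\R^N)$.
\end{lem}

\begin{proof}
The densities of $\mu_k$ are locally uniformly bounded, and for $|z|\le R/2$
\begin{equation}\label{far}
\int_{|y|>R}\frac{d\mu_k(y)}{|z-y|}\le\frac{2F_k(R)}R.
\end{equation}
So $I_k$ and $\nabla w_k$ are locally uniformly bounded. Along a subsequence $w_k\to w\le\log2$ locally uniformly, and $W_k\to W$ weakly$^*$ with $a\le\gamma W\le b$. The function $f:=We^{Nw}$ has integral at most $m$. By \eqref{far} we can pass to the limit in \eqref{grad}, obtaining $\nabla w(z)=-\int\frac{z-y}{|z-y|^2}f(y)dy$. This is the required formula for $w$ after integration.
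\end{proof}

\subsection{The mass of a normal solution and proof of \eqref{H3}}

In dimension $2$, symmetrization is used for the same purpose in Ding's lemma \cite{ChenLi} and in \cite{CL}. For radial solutions in higher dimension, related volume comparisons were obtained from Pohozaev identities by Li and Wei \cite{LiWei}. We apply Talenti's method \cite{Tal} to the non-local second order equation satisfied by $w$.

\begin{lem}\label{lem-mass}
Every $(a,b)$-normal solution has mass $\alpha\ge1+\sqrt{a/b}$. The inequality is strict if $a<b$.
\end{lem}

\begin{proof}
Since $f\in L^1\cap L^\infty$, the function $w$ is globally Lipschitz and of class $C^2$, and
$$-\D w(z)=(N-2)\int\frac{f(y)}{|z-y|^2}dy>0.$$
In particular its level sets are null sets. As $e^{Nw}\in L^1$, we have $w\to-\infty$ at infinity.

Let $\kappa(r,s)$ be the mean of $\frac{z\cdot(z-y)}{|z-y|^2}$ over $|z|=r$, $|y|=s$. Clearly $\kappa(r,s)+\kappa(s,r)=1$. By the divergence theorem
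\begin{equation}\label{kappa}
(N-2)\int_{B_r}\frac{dz}{|z-y|^2}=|S^{N-1}|r^{N-2}\kappa(r,|y|),
\end{equation}
so $0<\kappa<1$.

\medskip\noindent\textbf{Step 1} Let $f^*$ and $e^{Nw^*}$ be the symmetric decreasing rearrangements of $f$ and $e^{Nw}$, and let $J(r):=\int\kappa(r,|y|)f^*(y)dy$. We claim that
\begin{equation}\label{rearr}
\int e^{Nw^*}dz\le\int J(|z|)e^{Nw^*}dz.
\end{equation}
For $t<\max w$ write $\lambda(t):=|\{w>t\}|=|B_{r(t)}|$. The isoperimetric inequality, the coarea formula and the Cauchy-Schwarz inequality give, for a.e.\ $t$,
$$\big(|S^{N-1}|r(t)^{N-1}\big)^2\le-\lambda'(t)\int_{\{w>t\}}(-\D w)\,dz.$$
By the Riesz rearrangement inequality \cite[Theorem 3.7]{LL},
$$\int_{\{w>t\}}\int\frac{f(y)}{|z-y|^2}dy\,dz\le\int_{B_{r(t)}}\int\frac{f^*(y)}{|z-y|^2}dy\,dz.$$
Together with \eqref{kappa} this yields $N\lambda(t)\le-\lambda'(t)J(r(t))$. We multiply by $e^{Nt}$ and integrate in $t$. The left-hand side gives $\int e^{Nw^*}dz$. On the right-hand side $-\lambda'dt\le-d\lambda$, the measure $-d\lambda$ is the image of $dz$ under $w^*$, and $r(w^*(z))=|z|$ because the level sets are null. This proves \eqref{rearr}.

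\medskip\noindent\textbf{Step 2} Put $\theta:=\sqrt{a/b}$ and $d\pi:=\alpha^{-1}f^*dz$. Rearrangement preserves order, so $\tau:=ae^{Nw^*}/(\gamma f^*)$ takes values in $[\theta^2,1]$. Symmetrizing \eqref{rearr} in $z$ and $y$, with $\kappa=\kappa(|z|,|y|)$, we get
\begin{equation}\label{maxtau}
\int\tau\,d\pi\le\frac\alpha2\iint\big(\kappa\tau(z)+(1-\kappa)\tau(y)\big)d\pi\,d\pi\le\frac\alpha2\iint\max\{\tau(z),\tau(y)\}d\pi\,d\pi.
\end{equation}
If $\tau$ is a.e.\ constant, then $\alpha\ge2$ and we are done. Otherwise $\theta<1$ and the last inequality is strict. Let $m$ be the mean of $t\mapsto\pi\{\tau>t\}$ over $[\theta^2,1]$. By the layer-cake formula and Jensen's inequality,
$$\int\tau\,d\pi=\theta^2+(1-\theta^2)m,\qquad\iint\max\{\tau(z),\tau(y)\}d\pi\,d\pi\le\theta^2+(1-\theta^2)(2m-m^2).$$
Since
$$2\big[\theta^2+(1-\theta^2)m\big]-(1+\theta)\big[\theta^2+(1-\theta^2)(2m-m^2)\big]=(1-\theta)\big(\theta-(1+\theta)m\big)^2\ge0,$$
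we conclude from \eqref{maxtau} that $\alpha>1+\theta$.
\end{proof}

\paragraph{Proof of Theorem \ref{thm-2} (completed).}
Let $\theta\in(0,1)$ be such that every $(a,b)$-normal solution has mass greater than $1+\theta$. By Lemma \ref{lem-mass} we may take $\theta=\sqrt{a/b}$. Suppose that $\theta M_k+\inf_\Omega u_k\to\infty$ for a sequence of solutions. Then \eqref{standing} holds. By Lemma \ref{lem-lim} there are $R\ge1$ and $\theta'>\theta$ such that $F_k(R)\ge1+\theta'$ along a subsequence. Since $\log Z_k=T_k+O(\log T_k)$, Lemma \ref{lem-F} and \eqref{TL} give
$$\theta M_k+\inf_\Omega u_k\le(\theta-\theta')T_k+C\log T_k\to-\infty,$$
a contradiction.\hfill$\square$

\begin{rem}\label{rem-opt}
Let $1+\theta_*$ be the infimum of the masses of $(a,b)$-normal solutions. The spherical solutions have mass $2$, so $\sqrt{a/b}\le\theta_*\le1$. We have proved that $\theta\sup_Ku+\inf_\Omega u\le C$ for every $\theta\in(0,\theta_*)$. This fails for $\theta>\theta_*$ with $\Omega=B_1\subset\R^N$ and $K=\{0\}$. Indeed a normal solution satisfies $w(z)\ge-\alpha\log(1+|z|)-C$, and one takes $u_k(x)=w(kx)+\log k$ with $\alpha<1+\theta$.
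\end{rem}

\subsection{A quantitative mass estimate and proof of \eqref{H1}-\eqref{H2}}

We keep the setting of Section \ref{sec-resc} and assume that each $V_k$ satisfies \eqref{mod}. Put $\eta_k:=\omega(\ve_k)+\ve_k^{1/4}\to0$. By concavity $\omega(\ve_k|z|)\le(1+|z|)\omega(\ve_k)$, so
\begin{equation}\label{Wosc}
|W_k(z)-W_k(0)|\le C\eta_k(1+|z|)\quad\text{for }|z|\le\ve_k^{-1/2}.
\end{equation}
Let $R_k$ be the largest $R\in[1,\ve_k^{-1/2}]$ with $F_k(R)\le2$, and $R_k:=1$ if there is none. Then
\begin{equation}\label{alt}
F_k(R_k)\ge2\quad\text{or}\quad R_k=\ve_k^{-1/2}.
\end{equation}

\begin{lem}\label{lem-neck}
If $R_k\to\infty$, then along a subsequence
$$|\mu_k(B_r)-2|\le C\Big(\frac1r+\eta_k\Big)\quad\text{for }1\le r\le R_k/8.$$
\end{lem}

\begin{proof}
We have $F_k\le2$ on $(0,R_k]$, so Lemma \ref{lem-lim} applies. By \eqref{Wosc} the limit is an $(a',a')$-normal solution for some $a'\in[a,b]$, and by Lemma \ref{lem-mass} its mass is $2$. Hence for every $\delta\in(0,\frac14)$ there is $R_0\ge1$ such that, for $k$ large,
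\begin{equation}\label{tail}
\mu_k(B_{R_0})\ge2-\delta,\qquad\int_{|y|>R_0}\min\Big\{1,\frac{R_k}{|y|}\Big\}d\mu_k\le\delta.
\end{equation}

\noindent\textbf{Step 1} $|z|e^{w_k(z)}\le C$ for $|z|\le R_k/2$.

Otherwise $|z_k|e^{w_k(z_k)}\to\infty$ for some $|z_k|\le R_k/2$, and necessarily $|z_k|\to\infty$. Applying \eqref{sel} in $B_{|z_k|/2}(z_k)$ we find points $\xi_k$ such that, with $\lambda_k:=e^{-w_k(\xi_k)}=o(|z_k|)$, we have $B_{2\lambda_k}(\xi_k)\subset B_{|z_k|/2}(z_k)$ and $e^{w_k}\le2/\lambda_k$ on $B_{2\lambda_k}(\xi_k)$. For $z\in B_{\lambda_k}(\xi_k)$ and $|y-z|>\lambda_k$ we have $\lambda_k/|z-y|\le2\min\{1,|z|/|y|\}$. Therefore
$$\lambda_kI_k(z)\le C+2F_k(|z|)\le C.$$
By \eqref{grad}, $|\nabla w_k|\le C/\lambda_k$ on $B_{\lambda_k}(\xi_k)$, so $\mu_k(B_{\lambda_k}(\xi_k))\ge c$. This contradicts \eqref{tail} with $\delta<c$.

\medskip\noindent\textbf{Step 2} For $|z|\le R_k/4$,
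\begin{equation}\label{decay}
I_k(z)+|\nabla w_k(z)|\le\frac C{1+|z|},\qquad e^{w_k(z)}\le\frac C{(1+|z|)^{3/2}}.
\end{equation}

On any fixed ball this was shown in the proof of Lemma \ref{lem-lim}. Let $100R_0\le|z|\le R_k/4$. On $B_{|z|/2}(z)$ the measure $\mu_k$ has mass at most $\delta$ and, by Step 1, density at most $C|z|^{-N}$. Outside this ball $|z|/|z-y|\le3\min\{1,|z|/|y|\}$. Splitting the ball at $|y-z|=\sqrt\delta\,|z|$ and using \eqref{tail}, we get
$$\int_{|y|>R_0}\frac{|z|}{|z-y|}d\mu_k(y)\le C\sqrt\delta,$$
with $C$ independent of $\delta$. For $|y|\le R_0$ we have $\frac{|z|}{|z-y|}\le2$ and $\frac{z\cdot(z-y)}{|z-y|^2}\ge\frac{98}{99}$. Hence $|z|I_k(z)\le C$, and \eqref{grad} gives $|z||\nabla w_k(z)|\le C$ and
$$z\cdot\nabla w_k(z)\le-\tfrac{98}{99}(2-\delta)+C\sqrt\delta+o(1)\le-\tfrac32,$$
once $\delta$ is fixed small enough. Integrating along rays proves \eqref{decay}.

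\medskip\noindent\textbf{Step 3} We use a Pohozaev identity in integral form, as in \cite{Xu}. Let $1\le r\le R_k/8$. By \eqref{decay}, $\int_{B_r}(1+|z|)e^{Nw_k}dz\le C$. Replacing $W_k$ by $W_k(0)$ with the help of \eqref{Wosc} and \eqref{decay}, and integrating by parts, we find
$$\int_{B_r}z\cdot\nabla w_k\,d\mu_k=\frac{W_k(0)}N\int_{B_r}z\cdot\nabla e^{Nw_k}dz+O(\eta_k)=-\mu_k(B_r)+O(r^{-N/2}+\eta_k).$$
On the other hand, \eqref{decay} on $B_{2r}\setminus B_r$ and \eqref{far} with $R=2r$ give $\int_{|y|>r}|z-y|^{-1}d\mu_k(y)\le C/r$ for $z\in B_r$. So by \eqref{grad} and symmetrization in $z$ and $y$,
\begin{align*}
\int_{B_r}z\cdot\nabla w_k\,d\mu_k&=-\int_{B_r}\int_{B_r}\frac{z\cdot(z-y)}{|z-y|^2}d\mu_k\,d\mu_k+O(r^{-1}+\eta_k)\\
&=-\tfrac12\mu_k(B_r)^2+O(r^{-1}+\eta_k).
\end{align*}
Since $\mu_k(B_r)\ge\mu_k(B_1)\ge c$, the lemma follows by comparing the two expressions.
\end{proof}

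\paragraph{Proof of Theorem \ref{thm-1} (completed).}
If $\inf_\Omega u<-M$ there is nothing to prove. We claim that all other solutions with $M\ge1$ satisfy
\begin{equation}\label{master}
M+\inf_{D_3}u\le\log L+C\big(1+M\omega(e^{-M})\big).
\end{equation}
If not, let $u_k$ violate \eqref{master} with $C=k$. Then \eqref{standing} holds. We show that along a subsequence
\begin{equation}\label{key}
\inf_{D_3}u_k\le T_k-(2-C\eta_k)\log Z_k+C.
\end{equation}
If $(R_k)$ has a bounded subsequence, this follows from \eqref{alt} and Lemma \ref{lem-F} with $R=R_k$. If $R_k\to\infty$, then Lemma \ref{lem-neck} and \eqref{alt} give
$$\int_0^{R_k}\mu_k(B_r)\frac{dr}r\ge(2-C\eta_k)\log R_k-C,\qquad F_k(R_k)\ge2-C\eta_k,$$
and \eqref{key} follows again from Lemma \ref{lem-F}. As $\log Z_k=T_k-\frac12\log L_k+\log c_0$ and $T_k\ve_k^{1/4}\to0$, we obtain
$$\inf_{D_3}u_k\le-T_k\big(1-C\omega(\ve_k)\big)+\log L_k+C.$$
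For $k$ large $C\omega(\ve_k)<1$. By \eqref{TL} we have $T_k\ge M_k-\log2$, and hence $\omega(\ve_k)\le2\omega(e^{-M_k})$. So $u_k$ satisfies \eqref{master} with a constant independent of $k$. This contradiction proves \eqref{master}.

Since $L\le CM$ by Lemma \ref{lem-rep}, \eqref{H1} follows. Assume now that $\D_gu\le A$, and set $s:=\inf_{D_3}u-\inf_\Omega u\ge0$. The weak Harnack inequality \cite[Theorem 8.18]{GT}, applied to $u-\inf_\Omega u\ge0$ in $D_5$, gives $L\le C(1+s)$. Then \eqref{master} yields
$$M+\inf_\Omega u\le\log(1+s)-s+C\big(1+M\omega(e^{-M})\big),$$
which implies \eqref{H2}.\hfill$\square$

\section{Proof of Theorem \ref{thm-3}}

Let $\ve:=e^{-T}$ and $V(x):=(N-1)!+\omega(\ve)(1-|x|/\ve)^+$. Then \eqref{mod} holds by concavity of $\omega$. For $T$ large we have $a\le V\le b$ with $a:=(N-1)!$ and $b:=\frac{16}9a$.

\medskip\noindent\textbf{Step 1} Existence. We use a fixed-point argument with prescribed value at the origin, compare \cite{HM2}. For a radial $v\in C^0(\bar B_1)$ with $v\le0$ set
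$$\mathcal Tv(x):=\int_{B_1}\log\frac{|y|}{|x-y|}f_v(y)dy,\qquad f_v(y):=\gamma^{-1}V(y)e^{N(T+\frac T2|y|^2+v(y))}.$$
The function $\mathcal Tv$ is radial, superharmonic, of class $C^1$, and vanishes at $0$. So it is non-increasing in $|x|$ and non-positive. The map $\mathcal T$ is continuous and its image is bounded in $C^1(\bar B_1)$. By Schauder's theorem it has a fixed point $v$. Since $n\ge2$, the function
$$u(x):=T+\tfrac T2|x|^2+v(x)$$
solves $(-\D)^nu=Ve^{Nu}$ in $B_1$, and $u(0)=T$. Write $f:=f_v$ and $\alpha:=\int_{B_1}f\,dx$.

\medskip\noindent\textbf{Step 2} Pointwise bounds. For $0<r\le1$ we apply Theorem \ref{thm-2} to $u(rx)+\log r$ on $B_1$, with $K=\{0\}$. Since $\inf_{B_r}u\ge T+v(r)$, we get $v(r)\le-\frac74\log(r/\ve)+C$. By convexity of the exponential, $e^{Tr^2}\le1+r^2e^T\le1+r/\ve$. Using also $v\le0$ and $\frac54N\ge N+1$, we find
$$f(x)\le C\ve^{-N}(1+|x|/\ve)^{-N-1}.$$
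Thus $u\le T+C$, $\alpha\le C$ and $\int_{B_1}|x|^2f\,dx\le C\ve$. From $|x-y|/|y|\le(1+|x|/\ve)(1+\ve/|y|)$ we also obtain
\begin{equation}\label{vlow}
v(x)\ge-\alpha\log(1+|x|/\ve)-C.
\end{equation}
In particular $f\ge c\ve^{-N}$ on $B_\ve$ and $\alpha\ge c$.

\medskip\noindent\textbf{Step 3} Conclusion. By symmetrization $\int_{B_1}(x\cdot\nabla v)f\,dx=-\alpha^2/2$. Hence
$$0\le\int_{B_1}\dv(xf)\,dx=N\alpha-\frac N2\alpha^2+\int_{B_1}\big(x\cdot\nabla\log V+NT|x|^2\big)f\,dx.$$
By Step 2 the last integral is at most $-c\omega(\ve)+CT\ve$. As $c\le\alpha\le C$, we get $\alpha\le\alpha':=2-c\omega(\ve)+CT\ve$, and $\alpha'\in(1,3)$ for $T$ large. We insert $1+|x|/\ve\le(1+\sqrt T|x|)/(\ve\sqrt T)$ in \eqref{vlow}. Since $\frac12s^2-3\log(1+s)$ is bounded from below for $s\ge0$,
$$\inf_{B_1}u\ge T-\alpha'\big(T-\tfrac12\log T\big)-C\ge-T+\log T+cT\omega(\ve)-C.$$
This is \eqref{lower}.\hfill$\square$

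\section{Proof of Theorem \ref{thm-4}}

By a diagonal argument it suffices to work in a fixed open set $\Omega_1\Subset\Omega$. Choose $\Omega_1\Subset\Omega_2\Subset\Omega$ and $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\chi=1$ near $\bar\Omega_2$. Write
$$u_k(x)=\int\log\frac1{|x-y|}d\nu_k(y)+h_k(x),\qquad\nu_k:=\gamma^{-1}\chi V_ke^{Nu_k}dx.$$
Testing \eqref{eq-1} with $\chi$ gives $\nu_k(\Omega)\le C\beta_k$. Near $\bar\Omega_2$ the functions $h_k/\beta_k$ are polyharmonic and bounded in $L^1$. So along a subsequence $\nu_k/\beta_k\rightharpoonup\sigma$, $h_k/\beta_k\to h$ in $C^1(\bar\Omega_2)$, and
$$\frac{u_k}{\beta_k}\to\vp:=\int\log\frac1{|\cdot-y|}d\sigma(y)+h\quad\text{in }L^1(\Omega_2).$$
Thus $(-\D)^n\vp=\gamma\sigma\ge0$ in $\Omega_2$. By Jensen's inequality $\int_{\Omega_2}u_k^+dx\le C\log\beta_k$, so $\vp\le0$.

For a vector field $Y\in C^1_c(\Omega_2;\R^N)$, the identity $\int\dv(V_ke^{Nu_k}Y)dx=0$ reads
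\begin{equation}\label{Poh}
\frac N2\iint H_Y\,d\nu_k\,d\nu_k=\int\big(\dv Y+Y\cdot\nabla\log V_k+NY\cdot\nabla h_k\big)d\nu_k,
\end{equation}
where $H_Y(x,y):=(Y(x)-Y(y))\cdot(x-y)/|x-y|^2$.

\subsection{A differential inequality and proof of $i)$}

For $p\in\bar\Omega_1$ and $0<r\le r_0:=\frac13\operatorname{dist}(\Omega_1,\partial\Omega_2)$ set
$$F_{k,p}(r):=\int\min\Big\{1,\frac r{|y-p|}\Big\}d\nu_k(y).$$

\begin{lem}\label{lem-ode}
There are $\delta\in(0,\frac12]$ and $C$, independent of $k$ and $p$, such that
\begin{equation}\label{Fup}
\nu_k(B_r(p))\le F_{k,p}(r)\le2+C\beta_kr^\delta\quad\text{for }0<r\le r_0.
\end{equation}
Moreover, if $F_{k,p}(t)\ge\frac12$, then
\begin{equation}\label{Flow}
F_{k,p}(r)\ge2-2(t/r)^\delta-\beta_kr\quad\text{for }t\le r\le r_0.
\end{equation}
\end{lem}

\begin{proof}
Assume $p=0$ and write $F=F_{k,p}$. Then $rF'(r)=\int_{|y|>r}\frac r{|y|}d\nu_k$ and $F=\nu_k(B_r)+rF'$. In \eqref{Poh} take $Y(x)=x\,\zeta_0(x/r)$, where $\zeta_0\in C_c^\infty(B_2)$ equals $1$ on $B_1$. We have $H_Y=1$ on $B_r\times B_r$. If $|y|\ge|x|$ and $|y|>r$, then $|H_Y(x,y)|\le Cr/|y|$, and $H_Y(x,y)=0$ unless $|x|<2r$. Since $\nu_k(B_{2r})\le2F(r)$ and $\nu_k(B_{2r}\setminus B_r)\le2rF'(r)$, we obtain
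$$\big|\nu_k(B_r)^2-2\nu_k(B_r)\big|\le C(1+F)rF'+C\beta_krF.$$
The same bound then holds for $|F^2-2F|$. Hence for some $\delta\in(0,\frac12]$
$$\delta\,|F(r)-2|\le rF'(r)+\beta_kr\quad\text{whenever }F(r)\ge\tfrac12.$$
As $F$ is non-decreasing, $F(t)\ge\frac12$ implies that on $[t,r_0]$
$$\big(r^{-\delta}(F-2)\big)'\ge-\beta_kr^{-\delta},\qquad\big(r^\delta(2-F)\big)'\le\beta_kr^\delta.$$
Integrating the first inequality over $[t,r_0]$ and using $F(r_0)\le C\beta_k$ gives \eqref{Fup} at $t$. Where $F<\frac12$, \eqref{Fup} is trivial. Integrating the second inequality over $[t,r]$ gives \eqref{Flow}.
\end{proof}

\paragraph{Proof of $i)$ (completed).}
By \eqref{Fup}, $\sigma(B_r(p))\le Cr^\delta$ for $p\in\bar\Omega_1$ and $r\le r_0$. Hence the logarithmic potential of $\sigma$, and with it $\vp$, is locally H\"older continuous in $\Omega_1$, and $\sigma$ has no atoms there.

Let $Y\in C^\infty_c(\Omega_1;\R^N)$. Then $H_Y$ is bounded and continuous $\sigma\otimes\sigma$-almost everywhere. As in Delort's argument for vortex sheets \cite{Del}, we can therefore pass to the limit in \eqref{Poh} divided by $\beta_k^2$, which gives
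\begin{equation}\label{stat}
\int Y\cdot\nabla h\,d\sigma-\frac12\iint H_Y\,d\sigma\,d\sigma=0.
\end{equation}
The convolution of $z/|z|^2$ with $\psi_\tau$ is $j(|z|/\tau)\,z/|z|^2$, where $j(s)=\int\kappa(s,|y|)\psi_1(y)dy$ with $\kappa$ as in \eqref{kappa}. We have $0\le j\le1$ and $j(s)\to1$ as $s\to\infty$. By symmetrization and dominated convergence, $\int Y\cdot\nabla(\psi_\tau*\vp)\,d\sigma$ converges to the left-hand side of \eqref{stat} as $\tau\to0$.\hfill$\square$

\subsection{Proof of $ii)$}

Set $q:=2/\delta$, $d_k:=\beta_k^{-q}$ and $r_k:=4d_k$. By \eqref{Fup},
\begin{equation}\label{two}
\nu_k(B_{r_k}(x))\le2+o(1)\quad\text{uniformly for }x\in\bar\Omega_1.
\end{equation}

\noindent\textbf{Step 1} Uniformly for $x\in\bar\Omega_1$,
\begin{equation}\label{split}
u_k(x)=\beta_k\vp(x)+o(\beta_k)+\int_0^{r_k}\nu_k(B_t(x))\frac{dt}t.
\end{equation}

For fixed $r\le r_0$, the potentials of $\nu_k/\beta_k$ with the truncated kernel $-\log\max\{|x-y|,r\}$ converge uniformly to that of $\sigma$. The truncation lowers the potential of $\nu_k$ by $\int_0^r\nu_k(B_t(x))\frac{dt}t$, and that of $\sigma$ by at most $Cr^\delta$. By \eqref{Fup},
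$$\int_{r_k}^r\nu_k(B_t(x))\frac{dt}t\le C\log\beta_k+C\beta_kr^\delta.$$
Letting $k\to\infty$ and then $r\to0$ proves \eqref{split}.

\medskip\noindent\textbf{Step 2} Definition of $X_k$ and proof of \eqref{quant}.

We may assume $K\subset\Omega_1$. Choose $c_1>0$ with $\vp\le-5c_1$ near $K$, and put $t_k:=e^{-c_1\beta_k}$, $s_k:=t_k^{1/3}$. By \eqref{two} and \eqref{split}, for $x$ near $K$ and $k$ large,
$$u_k(x)\le-4c_1\beta_k+3\log\frac1{t_k}+\int_0^{t_k}\nu_k(B_t(x))\frac{dt}t=\log t_k+\int\log^+\frac{t_k}{|x-y|}d\nu_k(y).$$
Call $p\in K$ \emph{heavy} if $\nu_k(B_{2t_k}(p))\ge\frac12$. If $p$ is not heavy, Jensen's inequality, used as in \cite{BM}, gives
$$\int_{B_{t_k}(p)}e^{Nu_k}dx\le t_k^N\sup_y\int_{B_{t_k}(p)}\max\Big\{1,\frac{t_k}{|x-y|}\Big\}^{N/2}dx\le Ct_k^{2N}.$$
The points of $K$ which are not heavy are covered by $Ct_k^{-N}$ such balls, so they have $\nu_k$-measure at most $Ct_k^N$.

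If $p$ is heavy, we apply \eqref{Flow} with $t=2t_k$ and $r=s_k^2$. Using $F_{k,p}(s_k^2)\le\nu_k(B_{s_k}(p))+C\beta_ks_k$ and \eqref{Fup}, we get
\begin{equation}\label{onebubble}
2-C\beta_ks_k^\delta\le\nu_k(B_{s_k}(p))\le\nu_k(B_{2s_k}(p))\le2+C\beta_ks_k^\delta.
\end{equation}
Let $X_k$ be a maximal set of heavy points with mutual distances at least $2s_k$. The balls $B_{s_k}(p)$, $p\in X_k$, are disjoint, so $X_k$ has at most $C\beta_k$ points. Two of them at distance less than $2d_k$ would contradict \eqref{two}. Hence the balls $B_{d_k}(p)$ are disjoint. The smaller balls $B_{2s_k}(p)$ cover all heavy points, so \eqref{onebubble} gives
$$\Big|\int\zeta\,d\nu_k-2\sum_{p\in X_k}\zeta(p)\Big|\le C\beta_k^2s_k^\delta\|\zeta\|_{C^1}.$$
Since $2\gamma=\Lambda_1$, this proves \eqref{quant}.

\medskip\noindent\textbf{Step 3} Proof of \eqref{height}.

Let $p\in X_k$. As $p$ is heavy, $\sup_{B_{2t_k}(p)}e^{u_k}\ge c/t_k$. In particular $M:=\sup_{B_{d_k}(p)}u_k+\log r_k\to\infty$. We apply Theorem \ref{thm-1} to $u_k(p+r_kx)+\log r_k$ on $B_1$, with the compact set $\bar B_{1/4}$ and $\omega(t)=Bt$. By \eqref{split} the infimum of this function is at least $\beta_k\vp(p)+o(\beta_k)$. Hence $M-\log M\le-\beta_k\vp(p)+o(\beta_k)$, which gives the upper bound in \eqref{height}.

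For the lower bound apply \eqref{sel} in $B_{d_k}(p)$. Since $d_k/t_k\to\infty$, we obtain $\xi\in B_{d_k}(p)$ with $\lambda:=e^{-u_k(\xi)}=o(d_k)$ and $e^{u_k}\le2/\lambda$ on $B_\lambda(\xi)$. Then $\int_0^\lambda\nu_k(B_t(\xi))\frac{dt}t\le C$, and \eqref{two}-\eqref{split} yield
$$u_k(\xi)\le\beta_k\vp(p)+o(\beta_k)+(2+o(1))\,u_k(\xi).$$
Therefore $u_k(\xi)\ge-\beta_k\vp(p)+o(\beta_k)$. All error terms are uniform in $p$, and the proof is complete.\hfill$\square$

\section{Open questions}

\noindent\textbf{Open question 1} What is the value of $\theta_*$ in Remark \ref{rem-opt}? Is it attained by a radial solution with $V=b$ on a ball and $V=a$ outside?

\medskip\noindent\textbf{Open question 2} Does every function $\vp$ with the properties in Theorem \ref{thm-4} $i)$ arise, at least locally, from a sequence of metrics of constant $Q$-curvature?

\medskip\noindent\textbf{Open question 3} Which form of Theorem \ref{thm-4} remains true if the functions $V_k$ are only equicontinuous?

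\begin{thebibliography}{99}
\small

\bibitem{ARS} Adimurthi, F. Robert, M. Struwe, \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. \textbf{8} (2006).

\bibitem{BLS} H. Brezis, Y.Y. Li, I. Shafrir, \emph{A sup+inf inequality for some nonlinear elliptic equations involving exponential nonlinearities}, J. Funct. Anal. \textbf{115} (1993).

\bibitem{BM} H. Brezis, F. Merle, \emph{Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions}, Comm. Partial Differential Equations \textbf{16} (1991).

\bibitem{CL} C.-C. Chen, C.-S. Lin, \emph{A sharp sup+inf inequality for a nonlinear elliptic equation in $\R^2$}, Comm. Anal. Geom. \textbf{6} (1998).

\bibitem{ChenLi} W. Chen, C. Li, \emph{Classification of solutions of some nonlinear elliptic equations}, Duke Math. J. \textbf{63} (1991).

\bibitem{Del} J.-M. Delort, \emph{Existence de nappes de tourbillon en dimension deux}, J. Amer. Math. Soc. \textbf{4} (1991).

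\bibitem{EL} P. Esposito, M. Lucia, \emph{Blow-up profile decomposition and optimal Harnack inequalities for the $n$-Liouville equation}, arXiv:2611.18941.

\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{GJMS} C.R. Graham, R. Jenne, L. Mason, G. Sparling, \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992).

\bibitem{Hyd} A. Hyder, \emph{Concentration phenomena to a higher order Liouville equation}, arXiv:2001.08334.

\bibitem{HIM} A. Hyder, S. Iula, L. Martinazzi, \emph{Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space}, arXiv:1610.06820.

\bibitem{HM} A. Hyder, L. Martinazzi, \emph{Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension}, arXiv:1804.09261.

\bibitem{HM2} A. Hyder, L. Martinazzi, \emph{Normal conformal metrics on $\R^4$ with $Q$-curvature having power-like growth}, J. Differential Equations \textbf{301} (2021).

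\bibitem{LiWei} M. Li, J. Wei, \emph{Higher order Bol's inequality and its applications}, arXiv:2308.11388.

\bibitem{Li} Y.Y. Li, \emph{Harnack type inequality: the method of moving planes}, Comm. Math. Phys. \textbf{200} (1999).

\bibitem{LS} Y.Y. Li, I. Shafrir, \emph{Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two}, Indiana Univ. Math. J. \textbf{43} (1994).

\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., 2001.

\bibitem{LW} C.-S. Lin, J. Wei, \emph{Sharp estimates for bubbling solutions of a fourth order mean field equation}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{6} (2007).

\bibitem{Mar1} L. Martinazzi, \emph{Concentration-compactness phenomena in the higher order Liouville's equation}, J. Funct. Anal. \textbf{256} (2009).

\bibitem{Mar2} L. Martinazzi, \emph{Quantization for the prescribed $Q$-curvature equation on open domains}, Commun. Contemp. Math. \textbf{13} (2011).

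\bibitem{Rob} F. Robert, \emph{Quantization effects for a fourth order equation of exponential growth in dimension four}, Proc. Roy. Soc. Edinburgh Sect. A \textbf{137} (2007).

\bibitem{Sha} I. Shafrir, \emph{A sup+inf inequality for the equation $-\Delta u=Ve^u$}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{315} (1992).

\bibitem{Tal} G. Talenti, \emph{Elliptic equations and rearrangements}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{3} (1976).

\bibitem{Tay} M.E. Taylor, \emph{Partial differential equations II}, 2nd ed., Springer, 2011.

\bibitem{WZ} G. Weinstein, L. Zhang, \emph{The profile of bubbling solutions of a class of fourth order geometric equations on 4-manifolds}, J. Funct. Anal. \textbf{257} (2009).

\bibitem{Xu} X. Xu, \emph{Uniqueness and non-existence theorems for conformally invariant equations}, J. Funct. Anal. \textbf{222} (2005).

\end{thebibliography}

\end{document}
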